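\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\JJJ}{\mathcal J}
\newcommand{\KKK}{\mathcal K}
\newcommand{\LK}{\mathcal L_{\KKK}}
\newcommand{\barR}{\overline R}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[Tubes over subspaces in Fermat varieties]
{Tubes over projective subspaces in\\ complex Fermat varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Degtyarev and Shimada expressed the torsion of the middle homology group of an
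even-dimensional Fermat variety, taken modulo the classes of standard subspaces,
in terms of four explicit modules. We give a short proof of their theorem.
The complement of the variety retracts onto a complex whose top chains form a
group ring. The retraction lays the tube over a standard subspace onto a
subcomplex, and the signed list of its cells is the required polynomial.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, homology has integer coefficients, and the torsion $\Tors A$ of a
module $A$ is that of the underlying abelian group.

Fix integers $m>2$ and $n=2d\ge0$, and consider the complex Fermat variety
$X\subset\P^{n+1}$, the zero set of
$$
f(z):=z_0^m+\dots+z_{n+1}^m .
$$
We keep the notation of Degtyarev and Shimada~\cite{DS}. Thus, $\JJJ$ consists of
the splittings of $\{0,\dots,n+1\}$ into pairs, written as
$$
J=[[j_0,k_0],\dots,[j_d,k_d]],\qquad j_i<k_i,\qquad 0=j_0<\dots<j_d .
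$$
A splitting $J$ and a tuple $\beta=(\beta_0,\dots,\beta_d)$ of $m$-th roots of $-1$
determine the \emph{standard $d$-space}
$$
L_{J,\beta}:=\{z_{k_i}=\beta_iz_{j_i},\ i=0,\dots,d\}\subset X .
$$
Given $\KKK\subset\JJJ$, we write $\LK(X)$ for the subgroup of $H_n(X)$ spanned by
all classes $[L_{J,\beta}]$ with $J\in\KKK$.

For surfaces, Aoki and Shioda~\cite{AS} asked whether $\mathcal L_{\JJJ}(X)$ is
primitive, and Degtyarev~\cite{D1} proved that it is. In arbitrary even dimension,
the main theorem of~\cite{DS} turns this question into one about polynomials.
Our aim is a simpler proof of that theorem.

The statement involves the polynomials
$$
\phi(t):=\sum_{\mu=0}^{m-1}t^\mu,\qquad
\rho(x,y):=\sum_{0\le\nu\le\mu\le m-2}x^\mu y^\nu,
$$
$$
\tau_J:=\prod_{i=0}^d(t_{k_i}-1),\qquad
\psi_J:=\tau_J\prod_{i=1}^d\phi(t_{j_i}t_{k_i}),\qquad
\rho_J:=\prod_{i=1}^d\rho(t_{j_i},t_{k_i}),
$$
and the rings
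\begin{align*}
R&:=\Z[t_1,\dots,t_{n+1}]/(t_1^m-1,\dots,t_{n+1}^m-1),\\
\barR&:=\Z[t_1,\dots,t_{n+1}]/(\phi(t_1),\dots,\phi(t_{n+1})).
\end{align*}
We set $t_0:=(t_1\cdots t_{n+1})^{-1}$. Imposing the relations $t_{j_i}t_{k_i}=1$,
$i=1,\dots,d$, on $R$ and $\barR$, we obtain rings $R_J$ and $\barR_J$, in both of
which the unity is denoted by~$1_J$.

\begin{theorem}[{\cite[Theorem 1.1]{DS}}; see Section~\ref{sec:L}]\label{thm:main}
For every non-empty $\KKK\subset\JJJ$, the group $H_n(X)/\LK(X)$ and the four
modules below have isomorphic torsion subgroups:
\begin{itemize}
\item[(a)] $R/(\psi_J\mid J\in\KKK)$;
\item[(b)] $\barR/(\rho_J\mid J\in\KKK)$;
\item[(c)] $\bigl(\bigoplus_{J\in\KKK}R_J\bigr)\big/R\cdot\sum_{J\in\KKK}\tau_J1_J$;
\item[(d)] $\bigl(\bigoplus_{J\in\KKK}\barR_J\bigr)\big/\barR\cdot\sum_{J\in\KKK}1_J$.
\end{itemize}
\end{theorem}

\begin{remark}
Two descriptions of $\barR$ are printed in~\cite{DS}, and they do not agree: the
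other one has the extra relation $\phi(t_0)=0$. We have taken the one used in the
proof there. The choice matters only in~(b), which fails with the extra relation.
For example, if $m=3$, $n=2$, and $\KKK=\{[[0,1],[2,3]]\}$, then the module~(d) is
zero, whereas the ring~(b) would become
$$
\Z[t_1,t_2]/(\phi(t_1),\,\phi(t_2),\,t_1^2+t_1t_2+t_2^2)\cong\Z^2\oplus\Z/3\Z .
$$
\end{remark}

For completeness, we also derive the rank formula of~\cite{DS}. Let $\Gamma_{\KKK}$
be the set of tuples $(a_1,\dots,a_{n+1})$ of $m$-th roots of unity, all different
from~$1$, such that $a_{j_1}a_{k_1}=\dots=a_{j_d}a_{k_d}=1$ for at least one
$J\in\KKK$.

\begin{corollary}[{\cite[Theorem 1.4, Corollary 1.5]{DS}}; see
Section~\ref{subsec:rank}]\label{cor:rank}
If $\KKK\ne\emptyset$, then $\rank\LK(X)=|\Gamma_{\KKK}|+1$, and $H_n(X)/\LK(X)$ has
no torsion of order prime to~$m$.
\end{corollary}

The conjecture of~\cite{DS} that the torsion vanishes for $\KKK=\JJJ$ is not
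addressed here.

We end the introduction by comparing our argument with earlier work.

The proof in~\cite{DS}, outlined also in the survey~\cite{D2}, is the only one
known to us. It takes place inside~$X$. Pham's theorem~\cite{Pham} on the affine
part of $X$, Poincar\'e duality, and the Lefschetz hyperplane theorem reduce the
problem to the intersection numbers of the standard $d$-spaces with Pham's sphere.
These spaces meet the sphere at its corners, so the numbers have to be found by a
perturbation and a case-by-case study of orientations \cite[Section 3]{DS}.

We work in the complement of $X$ instead, and need none of these steps. The only
topological input, apart from cellular homology, is the Gysin sequence of
$X\subset\P^{n+1}$, used as in Griffiths~\cite[Section 3]{G}. The new point is that
a single retraction, defined up to the boundary of the complement, both computes
the homology and maps the tube over a standard $d$-space cell by cell onto the
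chain~$\pm\psi_J$.

The idea of retracting onto the set where all $z_i^m$ are real and non-negative is
Pham's~\cite{Pham}. An explicit retraction of the open complement
$\P^{n+1}\setminus X$ onto a $\Delta$-complex was given by Artal Bartolo, Larraya
Sancho, and Marco Buzun\'ariz~\cite{ALM}. Behind Lemma~\ref{lem:line} is the
familiar picture of the fibre surface of a torus link as a thickened complete
bipartite graph; see, \emph{e.g.}, \cite{B}.

The algebraic deductions in Section~\ref{sec:L} follow those of~\cite{DS}, with two
shortcuts: a tensor product replaces the division algorithm, and Part~(c) is
obtained from Part~(a) by transposing a matrix, with no return to topology.

\medskip
\noindent\textbf{Notation.}
We put $\eta:=e^{\pi\ii/m}$ and $\zeta:=\eta^2$, denote by $\mu_m$ the group
generated by~$\zeta$, and abbreviate $L_J:=L_{J,(\eta,\dots,\eta)}$. An inequality
$w\ge0$ or $w>0$ for $w\in\C$ includes the requirement that $w$ be real. A
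\emph{primitive embedding} is an injective homomorphism of abelian groups with
torsion free cokernel.

\section{An outline of the proof}\label{sec:outline}

The group $G:=\mu_m^{n+2}/\mu_m$ acts diagonally on $\P^{n+1}$, preserving~$X$. We
identify $\Z[G]$ with $R$ by letting $t_i$ multiply the coordinate $z_i$
by~$\zeta$. Let $h\in H_n(X)$ be the class of a section of $X$ by a
$(d+1)$-dimensional subspace. All the topology that we need is contained in the
following statement, which was obtained in a different way in
\cite[Section 4.2]{DS}.

\begin{theorem}[see Section~\ref{sec:tubes}]\label{thm:tube}
There is an $R$-linear map $\Phi\colon H_n(X)\to R$ with kernel $\Z h$ and torsion
free cokernel such that $\Phi[L_J]=\pm\psi_J$ for all $J\in\JJJ$.
\end{theorem}

To construct $\Phi$, let the group $E:=\{c\in\C\mid c^m>0\}=\R_{>0}\times\mu_m$ act
on $\C^{n+2}\setminus0$ by scalars, and consider the $G$-spaces
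$$
M:=\{z\ne0\mid f(z)\ge0\}/E
\;\supset\;
Q:=\{z\ne0\mid z_0^m\ge0,\ \dots,\ z_{n+1}^m\ge0\}/E .
$$

The space $M$ is $\P^{n+1}$ cut open along~$X$. Indeed, let $p\colon M\to\P^{n+1}$
be the projection. Over a standard affine chart, in which one coordinate of $z$ is
set equal to~$1$, the points of $M$ are the pairs $(z,\omega)$ with $|\omega|=1$
and $f(z)\in\R_{\ge0}\,\omega$. (Such a pair stands for the class of $cz$, where
$c^m=\omega^{-1}$.) Near each point of~$X$, the function $f$ is one of a system of
local holomorphic coordinates, and $p$ merely replaces it by polar coordinates.
Hence $M$ is a compact manifold with interior $\P^{n+1}\setminus X$, its boundary
$p^{-1}(X)$ is the normal circle bundle of~$X$, and the image under $p$ of a collar
of the boundary is the associated disc bundle.

By the Thom isomorphism, the homology sequence of the pair
$(\P^{n+1},\P^{n+1}\setminus X)$ therefore becomes the usual Gysin sequence
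\begin{equation}\label{eq:gysin}
H_{n+2}(\P^{n+1})\longrightarrow H_n(X)\overset{T}\longrightarrow H_{n+1}(M)
\longrightarrow H_{n+1}(\P^{n+1})=0
\end{equation}
(\emph{cf.} \cite[Section 3]{G}). The first arrow is the intersection with~$X$, so
its image is $\Z h$. The \emph{tube map} $T$ sends the class of a closed oriented
submanifold $L\subset X$ to $[p^{-1}(L)]$. It is $R$-linear, since $G$ acts
holomorphically.

The space $Q$ is the union of the translates $g\Delta$, $g\in G$, of the
$(n+1)$-simplex
$$
\Delta:=(\R_{\ge0}^{n+2}\setminus0)/\R_{>0}.
$$
These translates have pairwise disjoint interiors and are glued along their faces,
so they make $Q$ a cell complex of dimension $n+1$. Orienting $\Delta$ and
transporting the orientation by~$G$, we identify the group $C_{n+1}(Q)$ of cellular
chains with~$R$. There are no cells of higher dimension, so we have an exact
sequence
\begin{equation}\label{eq:cells}
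0\longrightarrow H_{n+1}(Q)\longrightarrow R\overset{\partial}\longrightarrow C_n(Q).
\end{equation}

In the next section we construct a deformation retraction $r\colon M\to Q$ and
show that $\Phi:=r_*\circ T$ has the required properties.

\section{Tubes over the standard $d$-spaces}\label{sec:tubes}

Any $x\in\C$ can be written as
\begin{equation}\label{eq:polar}
x=|x|\,\zeta^a e^{\ii\theta/m},\qquad a\in\Z/m\Z,\quad -\pi\le\theta\le\pi .
\end{equation}
Define
\begin{equation}\label{eq:r}
r(x):=|x|\,\zeta^a\bigl(\cos^2(\theta/2)\bigr)^{1/m}.
\end{equation}
Thus, $r$ folds each sector $|\theta|<\pi$ onto its bisector and sends the walls
$\theta=\pm\pi$ to~$0$. We apply $r$ to vectors coordinatewise.

\begin{lemma}\label{lem:retract}
The map $r$ induces a $G$-equivariant deformation retraction $M\to Q$.
\end{lemma}

\begin{proof}
For $0\le s\le1$, put $r_s(0):=0$ and, for $x\ne0$,
$$
r_s(x):=x\,\bigl(1-s+s\,e^{-\ii\theta}\cos^2(\theta/2)\bigr)^{1/m},
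$$
with the principal value of the root. The radicand is a bounded continuous function
of $s$ and $e^{\ii\theta}=x^m/|x|^m$. It is never negative: it is real only when
$s=0$ or $\theta\in\{0,\pm\pi\}$, and then it equals $1$ or $1-s$. Hence $r_s$ is a
homotopy from the identity to~$r$. It commutes with multiplication by elements
of~$E$, and it fixes $x$ if $x^m\ge0$.

For a vector $z$ whose coordinates have angles $\theta_i$ in~\eqref{eq:polar}, we have
$$
f(r_s(z))=(1-s)f(z)+s\sum_i|z_i|^m\cos^2(\theta_i/2).
$$
The last sum vanishes only if $z_i^m\le0$ for all~$i$, which is impossible when
$z\ne0$ and $f(z)\ge0$. For such $z$ we thus have $f(r_s(z))>0$ whenever $s>0$.
Therefore, $r_s$ acts on $M$ and deforms it to~$Q$, keeping $Q$ fixed.
\end{proof}

Next, consider the line $\ell:=\{(x,\eta x)\mid x\in\C\}\subset\C^2$ with its
complex orientation. Using~\eqref{eq:polar}, divide it into $2m$ closed sectors
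$$
\ell_{a,0}:=\{-\pi\le\theta\le0\},\qquad
\ell_{a,1}:=\{0\le\theta\le\pi\},\qquad a\in\Z/m\Z .
$$
The rays $\R_{\ge0}\zeta^a$ are oriented away from the origin.

\begin{lemma}\label{lem:line}
The map $r$ takes $\ell_{a,\ve}$ homeomorphically onto the quadrant
$\R_{\ge0}\zeta^a\times\R_{\ge0}\zeta^{a+\ve}$. It preserves the orientation if
$\ve=1$ and reverses it if $\ve=0$.
\end{lemma}

\begin{proof}
On $\ell_{a,\ve}$, the expression~\eqref{eq:polar} for $\eta x$ has $a+\ve$ in place
of $a$ and $\theta+\pi-2\pi\ve$ in place of~$\theta$. By~\eqref{eq:r},
$$
r(x,\eta x)=|x|\,\Bigl(\zeta^a\bigl(\cos^2(\theta/2)\bigr)^{1/m},\;
\zeta^{a+\ve}\bigl(\sin^2(\theta/2)\bigr)^{1/m}\Bigr).
$$
As $|\theta|$ grows from $0$ to~$\pi$, the ray through this point turns strictly
monotonically from the first side of the quadrant to the second. It remains to note
that $|\theta|=\theta$ if $\ve=1$ and $|\theta|=-\theta$ if $\ve=0$.
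\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tube}]
By \eqref{eq:gysin} and Lemma~\ref{lem:retract}, the map $\Phi=r_*\circ T$ is
$R$-linear, its kernel is $\Z h$, and its image is $H_{n+1}(Q)\subset R$.
By~\eqref{eq:cells}, its cokernel embeds into the free abelian group $C_n(Q)$.

List the coordinates in the order $z_{j_0},z_{k_0},\dots,z_{j_d},z_{k_d}$. Then the
cone over $L_J$ is $\ell^{d+1}$, and the tube is
$$
p^{-1}(L_J)=(\ell^{d+1}\setminus0)/E .
$$
The cone is subdivided into the products
$\ell_{a_0,\ve_0}\times\dots\times\ell_{a_d,\ve_d}$. The group $\mu_m\subset E$
preserves the orientation and acts on these products by adding the same constant
to all~$a_i$. Hence the products with $a_0=0$, punctured and taken modulo $\R_{>0}$,
are the top cells of a cell decomposition of the tube. By Lemma~\ref{lem:line}, the
map $r$ takes such a cell homeomorphically onto the simplex
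$$
\Bigl(\prod_{i=0}^d t_{j_i}^{a_i}t_{k_i}^{a_i+\ve_i}\Bigr)\Delta ,
$$
with degree $\prod_{i=0}^d(-1)^{1-\ve_i}$, up to a sign common to all cells. Summing
over $\ve_0,\dots,\ve_d$ and $a_1,\dots,a_d$, we obtain
$$
\Phi[L_J]=\pm(t_{k_0}-1)\prod_{i=1}^d\Bigl((t_{k_i}-1)
\sum_{a\in\Z/m\Z}(t_{j_i}t_{k_i})^a\Bigr)=\pm\psi_J. \qedhere
$$
\end{proof}

\begin{remark}
The $n$-cells of $Q$ on which $z_i=0$ form one $G$-orbit, with stabilizer generated
by~$t_i$. Up to signs, $\partial$ in~\eqref{eq:cells} is thus the natural map
$R\to\bigoplus_iR/(t_i-1)$, and the image of $\Phi$ is the ideal
$\bigcap_{i=0}^{n+1}(t_i-1)$. We do not need this fact. A description of this kind
of the primitive cohomology of $X$ was derived from Pham's theorem by
Looijenga~\cite[Section 4]{L}.
\end{remark}

\section{The $R$-submodule $\LK(X)$}\label{sec:L}

\subsection{Preliminaries}
Put $I_{\KKK}:=(\psi_J\mid J\in\KKK)\subset R$. If $e\colon A\to B$ is a primitive
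embedding and $A'\subset A$ is a subgroup, then $A/A'$ embeds into $B/e(A')$ with
torsion free cokernel, so that
\begin{equation}\label{eq:tors}
\Tors(A/A')\cong\Tors(B/e(A')).
\end{equation}

\begin{lemma}\label{lem:split}
Multiplication by $(x_1-1)\cdots(x_N-1)$ is a primitive embedding
$$
\Z[x_1,\dots,x_N]/(\phi(x_1),\dots,\phi(x_N))\longrightarrow
\Z[x_1,\dots,x_N]/(x_1^m-1,\dots,x_N^m-1).
$$
\end{lemma}

\begin{proof}
For $N=1$, the map is a split injection of abelian groups, because the images
$(x_1-1)x_1^\nu$, $0\le\nu\le m-2$, of the basis monomials form, together with~$1$,
a basis of the target. The general map is a tensor product of $N$ such split
injections.
\end{proof}

\subsection{Proof of Part (a) of Theorem~\ref{thm:main}}\label{subsec:a}
Pick $J\in\KKK$. On the $(d+1)$-dimensional subspace $z_{k_i}=\eta z_{j_i}$,
$i=1,\dots,d$, the polynomial $f$ restricts to $z_0^m+z_{k_0}^m$, a product of $m$
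distinct linear forms. Hence
$h=\sum_{\beta_0}[L_{J,(\beta_0,\eta,\dots,\eta)}]$ belongs to $\LK(X)$.

For each $J$, the spaces $L_{J,\beta}$ form the $G$-orbit of $L_J$, since $t_{k_i}$
multiplies $\beta_i$ by~$\zeta$. By Theorem~\ref{thm:tube}, the map $\Phi$
therefore induces a primitive embedding $H_n(X)/\Z h\to R$ that takes
$\LK(X)/\Z h$ onto $I_{\KKK}$. Now apply~\eqref{eq:tors}. \qed

\subsection{Proof of Corollary~\ref{cor:rank}}\label{subsec:rank}
Let $F$ be an algebraically closed field whose characteristic does not divide~$m$.
Then $R\otimes F$ is the algebra of functions on the set of $(n+1)$-tuples of $m$-th
roots of unity in~$F$. The polynomial $\psi_J$ is non-zero at
$(a_1,\dots,a_{n+1})$ exactly when $a_{k_i}\ne1$ for $i\ge0$ and $a_{j_i}a_{k_i}=1$
for $i\ge1$. These conditions force $a_{j_i}\ne1$ for $i\ge1$, so
$$
\dim_F\bigl((R/I_{\KKK})\otimes F\bigr)=m^{n+1}-|\Gamma_{\KKK}|
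$$
for every such~$F$. Hence $\rank I_{\KKK}=|\Gamma_{\KKK}|$, and $R/I_{\KKK}$ has no
torsion of order prime to~$m$. Both assertions now follow from
Section~\ref{subsec:a}, since the class $h$, being of degree~$m$, has infinite
order. \qed

\subsection{Proof of Part (b) of Theorem~\ref{thm:main}}
If $x^m=y^m=1$, then
$$
(y-1)\rho(x,y)=\sum_{\mu=0}^{m-1}x^\mu(y^{\mu+1}-1)=y\,\phi(xy)-\phi(x).
$$
Multiplying by $x-1$ and using $(x-1)\phi(x)=0$ and $xy\,\phi(xy)=\phi(xy)$, we get
$$
(x-1)(y-1)\rho(x,y)=-(y-1)\phi(xy).
$$
Therefore, the $R$-linear primitive embedding $\barR\to R$ given by
Lemma~\ref{lem:split} sends $\rho_J$ to $(-1)^d\psi_J$. By~\eqref{eq:tors}, the
rings (a) and (b) have isomorphic torsion. \qed

\subsection{Proof of Parts (c) and (d) of Theorem~\ref{thm:main}}
Let $G_J\cong(\Z/m\Z)^d$ be the subgroup of $G$ generated by $t_{j_i}t_{k_i}$,
$i=1,\dots,d$. Then $R_J=\Z[G/G_J]$ and $\psi_J=\tau_J\sum_{g\in G_J}g$. The modules
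(a) and (c) are the cokernels of the $R$-linear maps
$$
\alpha\colon\bigoplus_{J\in\KKK}R_J\to R,\quad 1_J\mapsto\psi_J,
\qquad\text{and}\qquad
\alpha'\colon R\to\bigoplus_{J\in\KKK}R_J,\quad 1\mapsto\sum_{J\in\KKK}\tau_J1_J .
$$
Use the group elements and the cosets as $\Z$-bases. For $u,v\in G$, the coefficient
of $u$ in $\alpha(v1_J)$ and the coefficient of $v^{-1}1_J$ in $\alpha'(u^{-1})$ are
equal: each is the sum of the coefficients of $\tau_J$ over the coset $uv^{-1}G_J$.
Thus, after reordering the bases, the matrices of $\alpha$ and $\alpha'$ are
transposes of each other. They have the same non-zero elementary divisors, so their
cokernels have isomorphic torsion. This proves Part~(c).

Finally, eliminate the variables $t_{j_i}=t_{k_i}^{-1}$, $i=1,\dots,d$. Since
$\phi(t^{-1})=\phi(t)$ when $t^m=1$, we have
\begin{align*}
R_J&=\Z[t_{k_0},\dots,t_{k_d}]/(t_{k_0}^m-1,\dots,t_{k_d}^m-1),\\
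\barR_J&=\Z[t_{k_0},\dots,t_{k_d}]/(\phi(t_{k_0}),\dots,\phi(t_{k_d})).
\end{align*}
By Lemma~\ref{lem:split}, multiplication by $\tau_J$ is an $R$-linear primitive
embedding $\barR_J\to R_J$. The direct sum of these embeddings sends $\sum_J1_J$ to
$\sum_J\tau_J1_J$. By~\eqref{eq:tors}, the modules (c) and (d) have isomorphic
torsion. \qed

\end{document}
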